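\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{url}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ga}{\Gamma}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Schmidt's conjecture]{Schmidt's conjecture on integral points on convex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a convex graph with monotone second derivative, lying in a square of side $M$, has $O(M^{1/2+\e})$ integral points, as Schmidt conjectured. We also find the exact exponent for the number of integral points on or near a curve of class $\C^s$, $2\le s\le 3$. The upper bounds are deduced from Vojta's height inequality, a proof of which was announced in December 2026.
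\end{abstract}

\maketitle

\section{Introduction}

The number $N(\Ga)$ of points of $\Z^2$ on a strictly convex arc $\Ga$ depends on the size of the arc and on the freedom left to its curvature. When only the length $\ell\ge1$ is prescribed, Jarn\'ik \cite{J} proved that $N(\Ga)\ll \ell^{2/3}$ and that this exponent cannot be lowered.

Grekos \cite{G} brought in the least radius of curvature $r$, with the bound $N(\Ga)\ll 1+\ell r^{-1/3}$ for $\ell\le r$. Deshouillers and Ubis \cite{DU} then found the order of the maximum of $N(\Ga)$ in terms of $\ell$, $r$ and the initial slope. It is $\ell r^{-1/3}$, whatever the slope, once $\ell\ge r^{2/3}$. Their extremal arcs are assembled from short pieces, with no control on the oscillation of the curvature.

In 1974, Swinnerton-Dyer \cite{SD} discovered that such control lowers the exponent: for a fixed strictly convex $\C^3$ arc, $N(M\Ga)\ll M^{3/5+\e}$. Schmidt \cite{S} made this uniform over the graphs with nonvanishing third derivative in a square of side $M$, and conjectured that $3/5$ can be replaced by $1/2$ (see also \cite[Conjecture 17]{BL}). The parabola $y=\sqrt x$ shows that no smaller exponent is possible.

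This conjecture was a motivation for the determinant method of Bombieri and Pila \cite{BP}, who reached the exponent $1/2$ for dilates of $\C^\infty$ arcs. Pila \cite{P} did so for $\C^{104}$ arcs under a nondegeneracy condition. Very recently, Chen, Xi and Yang \cite{CXY} obtained $1/2$ for $\C^4$ arcs and $4/7$ for $\C^3$ arcs.

We obtain the conjectured exponent by using Vojta's height inequality in place of the determinant method. That inequality, recalled as Theorem \ref{vojta}, was conjectured in \cite{V}, and a proof was announced in the preprint \cite{O}. \emph{Our upper bounds all depend on it, and we have not checked that proof.} What is proved here is that the inequality implies the statements below. The possibility of such a deduction for $\C^3$ arcs is reported in \cite[Remark 1.1]{CXY}, where no proof is given or claimed.

We fix some notation. Squares have their sides parallel to the axes, $\Var_I$ is the total variation on an interval $I$, and $\|x\|$ is the distance from $x$ to $\Z$. The symbols $\ll$, $O$ and $\asymp$ have their usual meaning. The number $\e>0$ is arbitrary, and implied constants may depend on it.

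\begin{theorem}[Main result]\label{main}
Let $\Ga$ be the graph of a twice differentiable function $f$ on an interval, and suppose that $f''$ is monotone and vanishes at most once. If $\Ga$ lies in a square of side $M\ge1$, then
\[
N(\Ga)\ll M^{1/2+\e},
\]
with a constant depending only on $\e$.
\end{theorem}

This covers the case where $f'''$ does not vanish, and so gives Schmidt's conjecture. It will follow from the next result, in which the curvature need not be monotone and may vanish.

\begin{theorem}[Curvature of bounded variation]\label{bv}
Let $\Ga$ be the graph of a strictly convex $\C^2$ function $f$ on a closed interval $I$ of length $\ell\ge1$. If $\max_I f''\le 1/r$ and $\Var_I f''\le 1/r$, then
\[
N(\Ga)\ll (\ell+\ell^2/r)^{1/2+\e},
\]
with a constant depending only on $\e$.
\end{theorem}

\begin{rem}
Taking $\ell=M$ and $r\asymp M$, we get $N(M\Ga)\ll M^{1/2+\e}$ for the graph $\Ga$ of any strictly convex $f\in\C^3[0,1]$, with a constant depending only on $\e$ and on the $\C^3$ norm of $f$. This is Conjecture 1.1 of \cite{CXY}.
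\end{rem}

\begin{rem}
For $\ell\le r$ the bound reads $\ell^{1/2+\e}$. Up to $\e$, it meets the bound $\ell r^{-1/3}$ at $\ell=r^{2/3}$ and is smaller beyond that point. It is sharp throughout $r^{2/3}\le\ell\le r$, as is shown by $f(x)=-\lfloor \ell^{3/2}/r\rfloor\sqrt x$ on $[\ell,2\ell]$.
\end{rem}

The method also counts the points close to a curve, a problem studied at length since \cite{H}. For $2\le s\le3$ and $\kappa\ge3$, let $\mathcal F_{s,\kappa}$ be the set of $f\in\C^2[0,1]$ with
\[
\kappa^{-1}\le f''(u)\le\kappa,\qquad |f''(u)-f''(v)|\le\kappa|u-v|^{s-2}\qquad(u\ne v).
\]
Let $N_{s,\kappa}(M,\delta)$ be the maximum, over $f\in\mathcal F_{s,\kappa}$, of the number of $(x,y)\in\Z^2$ with $0\le x\le M$ and $|y-Mf(x/M)|\le\delta$.

\begin{theorem}[Points on or near a $\C^s$ curve]\label{near}
For $M\ge2$ and $0\le\delta\le1/2$ we have
\[
M\delta+M^{2/(s+1)}\ll N_{s,\kappa}(M,\delta)\ll M^{\e}\big(M\delta+M^{2/(s+1)}\big),
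\]
with constants depending only on $\kappa$ and $\e$.
\end{theorem}

\begin{rem}
The exponent $2/(s+1)$ runs from Jarn\'ik's $2/3$ to Schmidt's $1/2$. For $s=3$, the upper bound is the one that the conjectured error term in the Gauss circle problem for a smooth convex domain would give for the points near its boundary. The lower bound does not use Vojta's inequality.
\end{rem}

All these upper bounds come from a description of the integral points in a strip. A \emph{polynomial progression} of degree $m$ and length $T\ge0$ is a set $\{\phi(0),\phi(1),\dots,\phi(T)\}$, where $\phi\in\Z[t]^2$ has degree $m$. We call it \emph{inscribed} in a region if the whole arc $\phi([0,T])$ lies in that region.

\begin{theorem}[Integral points in a strip]\label{structure}
Let $g$ be a real polynomial of degree at most $d$, let $J$ be an interval of length $H\ge1$, and let $\delta>0$. Let $\mathcal S$ be the part of the strip $\{x\in J,\ |y-g(x)|\le\delta\}$ lying in a given square of side $M\ge2$. Then $\mathcal S\cap\Z^2$ is the union of
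\[
O\big(M^\e(1+H\delta)\big)
\]
polynomial progressions of degree $O(1)$ inscribed in $\mathcal S$. The constants depend only on $d$ and $\e$.
\end{theorem}

Thus a strip of area $1$ can be rich in integral points only if it contains a long polynomial progression. We shall see that such a progression forces the slope to be close to a rational number, which cannot happen often along a convex curve.

Passing from an auxiliary curve to a rational approximation of the slope is also the plan of \cite{CXY}. The use of fibre powers to gain uniformity is due to Caporaso, Harris and Mazur \cite{CHM}. The device of sharing the cost of a common set of primes among many points is taken from Radomskii's work \cite{R} on short arcs of circles.

\section{Vojta's inequality in families}\label{se:vojta}

We write $h$ for the absolute logarithmic height, and $h(P)=h(1:P)$ for a point of affine space. We need only the case of rational points in \cite[Conjecture 2.3]{V}; see \cite[Theorem A]{O}.

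\begin{theorem}[Vojta's inequality]\label{vojta}
Let $X$ be a smooth projective variety over a number field $K$, let $\Delta$ be a simple normal crossings divisor on $X$, let $A$ be a big divisor, and let $\eta>0$. There is a proper closed subset $Z\supset\Delta$ of $X$ such that
\[
h_{K_X+\Delta}(P)\le N^{(1)}(\Delta,P)+\eta\,h_A(P)+O(1)
\]
for all $P\in X(K)\setminus Z$. Here $N^{(1)}(\Delta,P)=[K:\Q]^{-1}\sum_{\mathfrak p}\log \mathrm N\mathfrak p$, the sum being over the primes at which $P$ meets $\Delta$ on a fixed projective model of $X$.
\end{theorem}

With $\Delta=0$ and $A=K_X$, this shows that the rational points of a variety of general type over a number field are not Zariski dense. By \cite[Theorem 1.1]{CHM}, that statement has the following consequence.

\begin{corollary}\label{chm}
The number of rational points on a smooth curve of genus at least $2$ over $\Q$ is bounded in terms of the genus alone.
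\end{corollary}

We now put Theorem \ref{vojta} in a form that is uniform in a family. Let $B$ be a smooth irreducible closed subvariety of an affine space over $\Q$. Let $U\subset B\times\A^\nu$ be a closed subvariety, smooth over $B$, whose fibres $U_b$ are geometrically irreducible of dimension $\mu$. Let $W\to U$ be a finite \'etale cover. By a \emph{logarithmic form} we mean a form
\[
\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_\mu}{u_\mu}
\]
on $W$, relative to $B$, where the $u_i$ are units (invertible regular functions) on $W$. For $P\in\Q^\nu$ and an integer $n\ge1$, let $\rad_n(P)$ be the product of the primes that divide the denominator of some coordinate of $P$ and do not divide $n$.

\begin{proposition}[Uniform inequality]\label{family}
Let $\omega$ and $\omega'=z\omega$ be logarithmic forms, with $z$ regular on $W$. Suppose that $\omega$ does not vanish identically on any component of a geometric fibre of $W\to B$. For $C\ge1$ and $\e>0$, there are a dense open set $B'\subset B$ and constants $D$, $M_0$ with the following property.

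Let $M\ge M_0$, $1\le n\le M^C$, and $b\in B'(\Q)$ with $h(b)\le C\log M$. Let $\mathcal A$ be the set of $P\in U_b(\Q)$ with $h(P)\le C\log M$ above which there is a point $Q\in W(\overline\Q)$ with
\begin{equation}\label{excess}
h(z(Q))\ge\log\rad_n(P)+\e\log M .
\end{equation}
Then some polynomial of degree at most $D$ on $\A^\nu$ vanishes on $\mathcal A$ but not on $U_b$.
\end{proposition}

\begin{proof}
We may assume that $B$ has a rational point, so that it is geometrically irreducible. After shrinking $B$, there is a nonzero form $\theta$ of top degree on $B$ which is a wedge product of logarithmic differentials of units. The new embedding of $B$ only changes the value of $C$.

Let $k\ge1$, and let $U_k\subset B\times\A^{k\nu}$ and $W_k$ be the $k$-th fibre powers of $U$ and $W$ over $B$. Then $U_k$ is smooth and geometrically irreducible, and $W_k\to U_k$ is finite \'etale. Resolving the projective closure of $U_k$, we get a smooth projective $X\supset U_k$ such that $\Delta=X\setminus U_k$ is a simple normal crossings divisor, which maps into the hyperplane at infinity. Let $A$ be the pull-back of this hyperplane; it is big. Let $\pi:\overline W\to X$ be the normalization of $X$ in $W_k$.

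Denote by $\omega_i,\omega_i',z_i$ the pull-backs from the $i$-th factor. For $S\subset\{1,\dots,k\}$, let $\Omega_S$ be the form of top degree on $W_k$ obtained from $\theta\wedge\omega_1\wedge\dots\wedge\omega_k$ by replacing $\omega_i$ with $\omega_i'$ for $i\in S$. Then
\[
\Omega_S=\Omega_\emptyset\prod_{i\in S}z_i ,
\]
and $\Omega_\emptyset$ is not identically zero on any component of $W_k$.

Each $\Omega_S$ is a regular section of $\pi^*\mathcal O_X(K_X+\Delta)$. This is clear on $W_k$. Along a prime divisor of $\overline W$ above $\Delta$, the form $\Omega_S$ has at most a simple pole, being a wedge product of logarithmic differentials. The pull-back of a local generator of $\mathcal O_X(K_X+\Delta)$ has exactly a simple pole there. Since $\overline W$ is normal, the claim follows.

These sections define the Segre map of $(z_1,\dots,z_k)$. So if $\mathbf Q=(Q_1,\dots,Q_k)$ lies above $\mathbf P=(b,P_1,\dots,P_k)$ and is not a zero of $\Omega_\emptyset$, then
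\begin{equation}\label{segre}
\sum_{i=1}^k h(z(Q_i))\le h_{K_X+\Delta}(\mathbf P)+O(1).
\end{equation}

Now take $P_1,\dots,P_k\in\mathcal A$, with $Q_i$ as in \eqref{excess}. Apart from finitely many primes, $\mathbf P$ can meet $\Delta$ only at a prime dividing the denominator of one of its coordinates. The primes coming from $b$, and those dividing $n$, are counted just once. Hence
\begin{align*}
N^{(1)}(\Delta,\mathbf P)&\le 2C\log M+\sum_{i=1}^k\log\rad_n(P_i)+O(1),\\
h_A(\mathbf P)&\le (k+1)C\log M+O(1).
\end{align*}
Choose $k=\lceil(2C+2)/\e\rceil$ and apply Theorem \ref{vojta} with $\eta=1/((k+1)C)$. Enlarge $Z$ so that it contains the image of the zeros of $\Omega_\emptyset$. If $\mathbf P\notin Z$, then \eqref{excess} and \eqref{segre} give
\[
k\e\log M\le(2C+1)\log M+O(1),
\]
which is false for large $M$. Therefore $\{b\}\times\mathcal A^k\subset Z$.

Finally, fix a polynomial $\Psi$ vanishing on $Z\cap U_k$ but not on $U_k$, and let $B'$ be the image in $B$ of the part of $U_k$ where $\Psi\ne0$. This set is open, since $U_k\to B$ is flat. For $b\in B'$, the polynomial $\Psi(b,\cdot)$ vanishes on $\mathcal A^k$ but not on $U_b^k$, and Lemma \ref{grid} ends the proof.
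\end{proof}

\section{Integral points in a strip}

We prove Theorem \ref{structure} in two steps. The first shows that the integral points in a strip of small area lie on an algebraic curve.

\begin{proposition}[Strips of small area]\label{thin}
Let $0<\e<1$, $1\le H\le M$ and $\delta=M^{-\e}/H$, and let $g$ be a real polynomial of degree at most $d$. The integral points with
\[
1\le x\le H,\qquad 1\le y\le M,\qquad |y-g(x)|\le\delta
\]
lie on an algebraic curve whose degree is bounded in terms of $d$ and $\e$.
\end{proposition}

\begin{proof}
We may assume that $M$ is large and that the points have more than $d$ distinct abscissae, since otherwise vertical lines suffice. By Lagrange interpolation, the coefficients of $g$ are then $O(M^{d+1})$.

Let $B=\A^{d+1}$ be the space of polynomials $g_b$ of degree at most $d$, and put $E=y-g_b(x)$. Let $W=U$ be the family $xyE\ne0$, with coordinates $(x,y,1/x,1/y,1/E)$ on the fibres. We take
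\[
\omega=\frac{dx}{x}\wedge\frac{dy}{y},\qquad
\omega'=\frac{dx}{x}\wedge\frac{dE}{E},\qquad z=\frac yE .
\]
Let $B'$ be given by Proposition \ref{family}, with $\e/2$ in place of $\e$ and with $C$ large in terms of $d$.

Fix a prime $p\in[M^{d+5},2M^{d+5}]$. Consider the $G\in\Z[x]$ of degree at most $d$ whose coefficients are within $M^2$ of those of $pg$. For each of them,
\[
|G(x)/p-g(x)|\le(d+1)M^{-3}\le\delta\qquad(1\le x\le H).
\]
The proportion of these $G$ with $G/p\notin B'$ is $O(M^{-2})$. The proportion for which $p\mid G(x)$ for some integer $x\in[1,H]$ is $O(M^{-1})$, because each $x$ excludes at most one value of the constant coefficient once the others are chosen. We fix a $G$ with neither property, and take $g_b=G/p$.

Let $(x,y)$ be one of our points and $c=py-G(x)$. Then $p\nmid c$, $E=c/p$ and $|E|\le2\delta$. The corresponding point $P\in U_b(\Q)$ has height $O(\log M)$, as has $b$. Since $z(P)=py/c$, we have
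\[
h(z(P))\ge\log\frac{py}{\gcd(y,c)},\qquad
\rad_1(P)\le x\,\frac{y|c|}{\gcd(y,c)} .
\]
Consequently
\[
h(z(P))-\log\rad_1(P)\ge-\log(x|E|)\ge-\log(2H\delta)\ge\frac\e2\log M .
\]
By Proposition \ref{family}, all our points are zeros of a polynomial of bounded degree in $x,y,1/x,1/y,1/E$ which is not identically zero on $U_b$. Clearing denominators gives the curve.
\end{proof}

The second step is a uniform version of Siegel's theorem. The bound $M^{1/e+\e}$ of \cite{BP} for an irreducible curve of degree $e$ would not be enough here.

\begin{proposition}[Algebraic curves]\label{algebraic}
Let $V$ be a plane algebraic curve of degree at most $D$, and let $M\ge2$. The integral points of $V$ in $[-M,M]^2$ are covered by $O_{D,\e}(M^\e)$ sets $\phi(\Z)$, where $\phi\in\Z[t]^2$ has degree $O_{D,\e}(1)$ and may be constant.
\end{proposition}

\begin{proof}
We may assume that $M$ is large, and that $V$ is absolutely irreducible of degree $e$, with more than $e^2$ integral points in the square. By B\'ezout's theorem, the polynomials of degree at most $e$ vanishing at these points are all proportional. Cramer's rule then gives an equation of $V$ whose coefficient vector $b$ is integral and of size $M^{O(1)}$. We write $V=V_b$.

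By Noetherian induction, it is enough to fix an irreducible closed $\Q$-subvariety $Y$ of the space of coefficient vectors, and to treat those $b$ which lie in a dense open subset of $Y$. This subset and all constants may depend on $Y$ and $\e$. Let $F=\Q(Y)$, and let $R\subset F$ be the ring generated over $\Z$ by the coordinate functions. We may assume that the generic equation is absolutely irreducible of degree $e$, since otherwise a dense open subset of $Y$ contains no relevant $b$. Let $U_F$ be the normalization of the generic affine curve.

For a suitable nonzero $\beta\in R$, the variety $B=Y\setminus\{\beta=0\}$ is smooth, and $U_F$ extends to a family $U\subset B\times\A^\nu$ as in Section \ref{se:vojta}. We can arrange that $U_b$ is the normalization of $V_b$ and has the genus of $U_F$, and that the coordinates on the fibres are $x$, $y$ and functions integral over $R[1/\beta][x,y]$. We replace $\beta$ by a multiple whenever a further object defined over $F$ has to be extended over $B$.

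Put $n=|\beta(b)|$, so that $1\le n\le M^{O(1)}$. Apart from the $O(1)$ singular points of $V_b$, each point to be counted comes from a unique $P\in U_b(\Q)$. The equations of integral dependence show that
\begin{equation}\label{lift}
h(P)\ll\log M,\qquad \rad_n(P)=1 .
\end{equation}
There are four cases, according to the genus of $U_F$ and the number of its geometric points at infinity.

\emph{Genus at least $2$.} There are $O(1)$ points, by Corollary \ref{chm}.

\emph{Genus $1$.} We use Siegel's reduction to units \cite{Si}. Over $\overline F$, taking a point at infinity as origin, we may regard $U_F$ as an open subset of an affine curve $\upsilon^2=(\xi-e_1)(\xi-e_2)(\xi-e_3)$. Adjoining the square roots $s_i$ of $\xi-e_i$ gives an \'etale cover, because the divisor of $\xi-e_i$ is even. On this cover the $s_i-s_j$ are units, since $s_i^2-s_j^2=e_j-e_i$. Hence
\[
u=\frac{s_1-s_2}{s_1-s_3}\qquad\text{and}\qquad 1-u=\frac{s_2-s_3}{s_1-s_3}
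\]
are units, and they are not constant, as the $s_i$ are linearly independent over $\overline F$. All this is defined over a finite extension of $F$. So it extends to a finite \'etale cover $W\to U$, of degree $j$ say, on which $u$ and $1-u$ are units that are not constant on any component of a geometric fibre.

Apply Proposition \ref{family} with
\[
\omega=\frac{du}{u},\qquad\omega'=\frac{d(1-u)}{1-u},\qquad z=\frac{u}{u-1},
\]
and with $\e'=\e/(j(j+1))$ in place of $\e$. Take $b\in B'$. By \eqref{lift} and B\'ezout's theorem, all but $O(1)$ of our points $P$ have a point $Q$ above them with $h(z(Q))<\e'\log M$. The number $z(Q)$ has degree at most $j$, and there are $O(M^{j(j+1)\e'})=O(M^\e)$ algebraic numbers of such degree and height. Each value is taken $O(1)$ times on the fibre, so there are $O(M^\e)$ points.

\emph{Genus $0$, with at least two points at infinity.} Over a finite extension $F'$ of $F$, there is a nonconstant function $u$ whose zeros and poles are among the points at infinity. We extend $F'/F$ to a finite \'etale cover $B_1\to B$, and $u$ to a unit on $U\times_BB_1$ which is not constant on any fibre. We may assume that $u$ and $1/u$ are integral over $R[1/\beta][x,y]$. Then $\beta^ju$ and $\beta^j/u$ are integral over $R[x,y]$ for some $j$.

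Fix a point $b_1\in B_1$ above $b$. Its residue field $K$ has degree $O(1)$. For each of our points $P$, the number $n^ju(P,b_1)$ is an integer of $K$ which divides $n^{2j}$ and has height $O(\log M)$. By Lemma \ref{divisors} there are $O(M^\e)$ such numbers, and each arises from $O(1)$ points.

\emph{Genus $0$, with one point at infinity.} That point is rational over $F$, so $U_F$ is the affine line over $F$. We may therefore assume that $U\simeq B\times\A^1$, with $(x,y)$ given by a pair of polynomials in $R[1/\beta][t]$. Our points are then values, at rational $t$, of a nonconstant $\phi\in\Q[t]^2$ of bounded degree whose coefficients have height $O(\log M)$. Lemma \ref{discs} gives the required covering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
We may assume that $\e<1$ and $H\le M$. After an integral translation, the integral points of $\mathcal S$ satisfy $1\le x\le H+1$ and $1\le y\le M+1$. Cut the strip into $O(M^{\e/2}(1+H\delta))$ parallel strips to which Proposition \ref{thin} applies, with $\e/2$ in place of $\e$. By that result and Proposition \ref{algebraic}, the integral points of $\mathcal S$ are covered by $O(M^\e(1+H\delta))$ sets $\phi(\Z)$ of bounded degree. For nonconstant $\phi$, the real $t$ with $\phi(t)\in\mathcal S$ form $O(1)$ bounded intervals. After a shift of $t$, the integers in each of them give an inscribed progression.
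\end{proof}

\section{Upper bounds}

We first show that a progression inscribed in a parabolic strip approximates its slope. The argument is the use of a Wronskian familiar from the $abc$ theorem for polynomials.

\begin{lemma}[The leading coefficient]\label{leading}
Let $g$ be a quadratic polynomial with $g''=\lambda>0$, and let $J$ be an interval of length $H$. Suppose that a progression of degree $m\ge1$ and length $T\ge1$ is inscribed in the strip $\{x\in J,\ |y-g(x)|\le\delta\}$. Let $(q,a)$ be the coefficient of $t^m$ in $\phi$. Then, for every $w\in g'(J)$,
\[
|q|\,T^m\ll H,\qquad |a-qw|\,T^m\ll\lambda H^2+\delta,\qquad |q|\,|a-qw|\,T^{2m}\ll H\delta,
\]
with constants depending only on $m$.
\end{lemma}

\begin{proof}
For a polynomial $P$ of bounded degree, the coefficient of $t^j$ is $O(T^{-j}\max_{[0,T]}|P|)$, and $\max_{[0,T]}|P'|\ll T^{-1}\max_{[0,T]}|P|$. Write $\phi=(x(t),y(t))$ and $w=g'(x_0)$ with $x_0\in J$, and put
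\[
X=x-x_0,\qquad Y=y-g(x_0)-wX,\qquad E=Y-\tfrac12\lambda X^2 .
\]
On $[0,T]$ we have $|X|\le H$, $|E|\le\delta$ and $|Y|\le\lambda H^2+\delta$. The coefficients of $t^m$ in $X$ and $Y$ are $q$ and $a-qw$, which gives the first two bounds. For the third, note that
\[
XY'-2X'Y=XE'-2X'E .
\]
The right side is $O(H\delta/T)$ on $[0,T]$, and the coefficient of $t^{2m-1}$ on the left is $-mq(a-qw)$.
\end{proof}

\begin{proposition}[Local upper bound]\label{local}
Let $f$ be a strictly convex $\C^2$ function on a closed interval $J$ of length $H\ge1$, and let $\lambda$ be the mean value of $f''$ on $J$. Suppose that, for some $C\ge1$,
\[
C^{-1}H^{-3}\le\lambda\le CH^{-2},\qquad |f''-\lambda|\le CH^{-3}\ \text{ on }J .
\]
Let $N_1$ be the number of integral points with $x\in J$ and $|y-f(x)|\le1/H$, and let $N_2$ be the number of those with $y=f(x)$. For each $m\in\{1,2\}$ there is a $T$ with $1\le T\ll H$ and
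\[
N_m\ll H^\e T,
\]
such that either $T=1$, or there are integers $a$ and $q$ with $1\le q\ll H$ and
\begin{equation}\label{approx}
\Big|w-\frac aq\Big|\ll\min\Big(\frac{\lambda H^2}{qT^m},\ \frac1{q^2T^{2m}}\Big)\qquad\text{for all }w\in f'(J).
\end{equation}
The constants depend only on $C$ and $\e$.
\end{proposition}

\begin{proof}
Subtracting from $f$ a linear function with integer coefficients, we may assume that $f'\ll1$. Let $g$ be the quadratic polynomial with $g''=\lambda$ which agrees with $f$ to first order at the left end of $J$. Then $g'=f'$ at both ends, so $g'(J)=f'(J)$, and $|f-g|\le C/H$ on $J$.

Our points thus lie in the strip around $g$ with $\delta=2C/H$, which is contained in a square of side $O(H)$. By Theorem \ref{structure} they are covered by $O(H^\e)$ inscribed progressions of bounded degree. A progression of degree less than $m$ contributes at most two points to $N_m$; for $m=2$ this is by strict convexity. Let $T$ be the greatest length of one of the others. If there is none, or if $T\le1$, the result holds with $T=1$.

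Otherwise we have $N_m\ll H^\e T$, and we apply Lemma \ref{leading} to a progression of length $T$, noting that $\delta\ll\lambda H^2\ll1$. If $q=0$, then $|a|\ge1$ and the second bound gives $T\ll1$, so we may again replace $T$ by $1$. If $q\ne0$, we may change the sign of $(q,a)$ so that $q\ge1$, and the lemma gives the stated bounds.
\end{proof}

For very flat pieces we use Jarn\'ik's argument. Three integral points on a strictly convex $\C^2$ graph over an interval of length $H$ span a triangle whose doubled area is a positive integer. That integer is
\[
\tfrac12f''(\xi)(x_2-x_1)(x_3-x_2)(x_3-x_1)
\]
for some $\xi$. So there are at most two integral points on the graph when
\begin{equation}\label{triangle}
H^3\sup f''<8 .
\end{equation}

We now add up the local bounds.

\begin{theorem}[Upper bound on the curve]\label{normalized}
Let $M\ge2$, and let $f$ be a strictly convex $\C^2$ function on a closed interval $I$ of length at most $M$, with $\max_If''\le1/M$ and $\Var_If''\le1/M$. Then the graph of $f$ has $O(M^{1/2+\e})$ integral points.
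\end{theorem}

\begin{proof}
Going from left to right, cut $I$ into intervals $J$ whose lengths $H_J$ are as large as possible subject to
\[
H_J\le M^{1/2},\qquad H_J^3\Var_Jf''\le1 .
\]
The last interval carries $O(M^{1/2})$ points and is discarded. For each of the others, equality holds in one of the two conditions, and $H_J\ge M^{1/3}$. Since the variations add up to at most $1/M$, for $H\le M^{1/2}$ we have
\begin{equation}\label{count1}
\#\{J:\ H\le H_J<2H\}\ll H^3/M .
\end{equation}
In particular there are $O(M^{1/2})$ intervals in all.

Let $\lambda_J$ be the mean of $f''$ on $J$. If $\lambda_J\le H_J^{-3}$, then \eqref{triangle} holds and $J$ carries at most two points. Otherwise Proposition \ref{local} applies, with $C=1$ and $m=2$, and provides a number $T_J$. The intervals with $T_J=1$ contribute $O(M^{1/2+\e})$ in total. Each remaining interval has a fraction $a_J/q_J$ satisfying \eqref{approx}.

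We sort these intervals into $O((\log M)^4)$ classes, according to the powers of two $H,\lambda,T,Q$ with
\[
H_J\in[H,2H),\quad\lambda_J\in[\lambda,2\lambda),\quad T_J\in[T,2T),\quad q_J\in[Q,2Q).
\]
It is enough to prove that $nT\ll M^{1/2}$, where $n$ is the number of intervals in one class.

We first bound the number $K$ of distinct values of $a_J/q_J$ in the class. For each $J$, choose $x_J\in J$ with $f''(x_J)=\lambda_J$. Cut $I$ into $Q$ equal blocks. If a block $I'$ contains some $x_J$, then $f''\le2\lambda+\Var_{I'}f''$ on $I'$, so that
\[
|f'(I')|\le(2\lambda+\Var_{I'}f'')M/Q .
\]
By \eqref{approx}, the fractions with $x_J\in I'$ are within $O(Q^{-2})$ of $f'(I')$. Distinct ones are at least $(2Q)^{-2}$ apart, so there are
\[
O\big(1+(\lambda+\Var_{I'}f'')MQ\big)
\]
of them. Summing over the blocks gives $K\ll Q+\lambda MQ^2$.

The intervals $f'(J)$ do not overlap, and each has length at least $\lambda H$. Therefore, by \eqref{approx},
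\[
n\lambda H\ll(Q+\lambda MQ^2)\min\Big(\frac{\lambda H^2}{QT^2},\ \frac1{Q^2T^4}\Big)
\le\frac{\lambda H^2}{T^2}+\frac{\lambda M}{T^4}.
\]
So either $n\ll H/T^2$, in which case $nT\ll H\le M^{1/2}$, or $nT^4\ll M/H$. In the second case \eqref{count1} gives
\[
nT=n^{3/4}(nT^4)^{1/4}\ll\Big(\frac{H^3}M\Big)^{3/4}\Big(\frac MH\Big)^{1/4}=\frac{H^2}{M^{1/2}}\le M^{1/2}.\qedhere
\]
\end{proof}

\begin{theorem}[Upper bound near the curve]\label{upper_near}
Let $H_0=M^{(s-1)/(s+1)}$. Then $N_{s,\kappa}(M,1/H_0)\ll M^{2/(s+1)+\e}$.
\end{theorem}

\begin{proof}
We may assume that $M\ge8$. Let $f\in\mathcal F_{s,\kappa}$ and $F(x)=Mf(x/M)$. Cut $[0,M]$ into intervals $J$ of equal length $H\in[H_0/2,H_0]$. We have $F''\asymp1/M$ and $M^{1/3}\ll H\le M^{1/2}$. On each $J$, the function $F''$ oscillates by at most $\kappa H^{s-2}M^{1-s}\le\kappa H^{-3}$. So Proposition \ref{local} applies with $m=1$, and the number of points is $\ll M^\e\sum_JT_J$.

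Let $T>1$. If $T_J\ge T$, then $F'(J)$ lies in the set of $w$ such that $|w-a/q|\ll(qT)^{-2}$ for some fraction with $1\le q\ll H$. The range of $F'$ has length at most $\kappa$, and within it this set has measure
\[
\ll\sum_{q\ll H}q\,(qT)^{-2}\ll T^{-2}\log M .
\]
The intervals $F'(J)$ do not overlap and have length $\asymp H/M$. Hence $O((M/H)T^{-2}\log M)$ of the $J$ have $T_J\ge T$. Summing over dyadic $T$, we get $\sum_JT_J\ll(M/H)\log M$, and $M/H\asymp M^{2/(s+1)}$.
\end{proof}

\section{Lower bound}

We bend a parabola so that it passes through well-spaced integral points close to it. Constructions of this kind, in every dimension, appear in the work of Cairo and Zhang \cite[Section 6]{CZ}. We include a short proof for the case we need.

\begin{theorem}[Lower bound on the curve]\label{lower}
For $2\le s\le3$ and $M\ge2$ we have $N_{s,3}(M,0)\gg M^{2/(s+1)}$.
\end{theorem}

\begin{proof}
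Put $H=M^{(s-1)/(s+1)}$ and $\eta=c/H$, where $c\le1/4$ is a small absolute constant. Let $F_0(x)=x^2/M+\alpha x+\beta$, with $(\alpha,\beta)$ uniformly distributed in $[0,1]^2$. Let $\mathcal X$ be the set of integers $x\in[1,M]$ with $\|F_0(x)\|\le\eta$.

For distinct integers $x$ and $x'$, the pair $(F_0(x),F_0(x'))$ is uniformly distributed modulo $1$. Remove from $\mathcal X$ every $x$ for which some $x'\in\mathcal X$ has $x<x'\le x+H$. The expected number of remaining elements is at least
\[
\lfloor M\rfloor(2\eta-4\eta^2H)\ge\lfloor M\rfloor\eta .
\]
So for some $(\alpha,\beta)$ there is an $H$-separated set $\mathcal X'\subset\mathcal X$ with $\gg M/H=M^{2/(s+1)}$ elements.

Fix a smooth function $\psi$ supported in $(-1/2,1/2)$, with $\psi(0)=1$. For $\xi\in\mathcal X'$, choose $\eta_\xi\in[-\eta,\eta]$ with $F_0(\xi)+\eta_\xi\in\Z$, and set
\[
G(x)=\sum_{\xi\in\mathcal X'}\eta_\xi\,\psi\Big(\frac{x-\xi}H\Big).
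\]
The summands have disjoint supports, so $G''\ll cH^{-3}\le c/M$ and $G'''\ll cH^{-4}$. It follows that
\[
|G''(x)-G''(x')|\ll cH^{-3}\min\Big(1,\frac{|x-x'|}H\Big)\le\frac{c\,|x-x'|^{s-2}}{M^{s-1}} .
\]
For $c$ small enough, $f(u)=(F_0+G)(Mu)/M$ belongs to $\mathcal F_{s,3}$. Its dilated graph has an integral point above each element of $\mathcal X'$.
\end{proof}

\section{Proofs of the main results}

We start with Theorem \ref{bv}. Put $L=\max(\ell,\ell^2/r)$ and $k=\lceil2L/\ell\rceil$. The map $(x,y)\mapsto(kx,y)$ sends the integral points of $\Ga$ to integral points on the graph of $f(x/k)$. This function is defined on an interval of length $k\ell\le3L$. Its second derivative, and the variation of that derivative, are at most
\[
\frac1{rk^2}\le\frac{\ell^2}{4rL^2}\le\frac1{4L}.
\]
Theorem \ref{normalized} with $M=3L$ gives the result.

We turn to Theorem \ref{main}, where we may assume that $M\ge2$. A monotone derivative is continuous. Splitting the interval at the zero of $f''$, if there is one, and replacing $f$ by $-f$ where necessary, we may suppose that $f''>0$. By \eqref{triangle}, the interval on which $f''<M^{-3}$ carries at most two integral points.

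The rest is covered by the intervals on which $\lambda\le f''<2\lambda$, where $\lambda\ge M^{-3}/2$ is a power of two. Consider one of them which carries an integral point, and let $[x_0,x_0+\ell]$ be the range of the abscissae of these points. Then
\[
\lambda\ell^2/4\le f(x_0)+f(x_0+\ell)-2f(x_0+\ell/2)\le2M .
\]
The points with $f''>8M$ can be disregarded: they lie over a single interval, and the same inequality shows that there is at most one of them. So only $O(\log M)$ values of $\lambda$ remain. For each of them, either there is a single point, or $\ell\ge1$ and Theorem \ref{bv} applies with $1/r=2\lambda$, since $f''$ is monotone. As $\ell+2\lambda\ell^2\le17M$, we get $O(M^{1/2+\e})$ points. Summing over $\lambda$ proves Theorem \ref{main}.

It remains to prove Theorem \ref{near}. The class $\mathcal F_{s,\kappa}$ is stable under adding constants. The $\delta$-neighbourhood of a graph is covered by $O(1+\delta H_0)$ vertical translates of its $(1/H_0)$-neighbourhood. So Theorem \ref{upper_near} gives
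\[
N_{s,\kappa}(M,\delta)\ll(1+\delta H_0)\,M^{1+\e}/H_0=M^\e\big(M^{2/(s+1)}+M\delta\big).
\]
In the other direction, the term $M^{2/(s+1)}$ comes from Theorem \ref{lower}. The term $M\delta$ comes from averaging the number of integral points within $\delta$ of $y=x^2/M+\beta$ over $\beta\in[0,1]$.

\section{Appendix}

We collect three standard facts used above.

\begin{lemma}[Vanishing on a grid]\label{grid}
Let $\mathcal A\subset Y$ be subsets of an affine space, and let $\Psi$ be a polynomial of degree at most $D$ which vanishes on $\mathcal A^k$ but not on $Y^k$. Then some polynomial of degree at most $D$ vanishes on $\mathcal A$ but not on $Y$.
\end{lemma}

\begin{proof}
Let $j\ge1$ be least such that $\Psi$ does not vanish on $Y^j\times\mathcal A^{k-j}$, and choose a point of this set where $\Psi\ne0$. Fix all its components except the $j$-th. The resulting polynomial does not vanish on $Y$, and it vanishes on $\mathcal A$ by the choice of $j$.
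\end{proof}

\begin{lemma}[Divisors in number fields]\label{divisors}
Let $K$ be a number field of degree at most $d$, and let $M\ge2$ and $1\le n\le M^C$. The number of integers $\alpha$ of $K$ with $\alpha\mid n$ and $h(\alpha)\le C\log M$ is $O_{d,C,\e}(M^\e)$.
\end{lemma}

\begin{proof}
At most $\tau(n)^d\ll M^{\e/2}$ ideals divide $n$, where $\tau$ is the divisor function. Fix one of them. For its generators $\alpha$ of height at most $C\log M$, the vectors $(\log|\sigma\alpha|)_\sigma$, indexed by the embeddings of $K$, lie in $O((\log M)^d)$ unit cubes. Two generators in the same cube differ by a unit whose conjugates are bounded by an absolute constant. There are only $O_d(1)$ such algebraic integers of degree at most $d$.
\end{proof}

\begin{lemma}[Integral values of a polynomial map]\label{discs}
Let $M\ge2$, and let $\phi\in\Q[t]^2$ be nonconstant, of degree at most $D$, with coefficients of height at most $C\log M$. Then $\{t\in\Q:\phi(t)\in\Z^2\}$ is a union of $O_{D,C,\e}(M^\e)$ sets $t_0+\rho\Z$ with $\phi(t_0+\rho t)\in\Z[t]^2$.
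\end{lemma}

\begin{proof}
We may assume that the set is not empty. For a prime $p$, let $E_p$ be the set of $t\in\overline\Q_p$ at which both components of $\phi$ have absolute value at most $1$.

Let $P$ be a nonconstant polynomial, and let $\alpha$ be a root of $P$ nearest to $t$. By the ultrametric inequality, $|P(t')|_p\le|P(t)|_p$ whenever $|t'-\alpha|_p\le|t-\alpha|_p$. So $\{|P|_p\le1\}$ is a union of closed discs centred at the roots, one for each root. Two discs are nested or disjoint, and hence $E_p$ is a union of at most $D^2$ closed discs.

Let $n$ be the product of the denominators of the coefficients of $\phi$ and the numerator of the leading coefficient of a nonconstant component. Then $|n|\le M^{O(1)}$, and $E_p$ is the unit disc when $p\nmid n$. By the divisor bound, there are $O(M^\e)$ ways of choosing one disc of $E_p$ for every $p$.

A chosen disc which meets $\Q_p$ meets it in a coset of $p^{a_p}\Z_p$, where $p^{-a_p}$ is at most its radius. The rational numbers lying in all the chosen discs, if there are any, thus form a set $t_0+\rho\Z$ with $\rho=\prod_pp^{a_p}$. The components of $\phi(t_0+\rho t)$ are bounded by $1$ on the unit disc of $\overline\Q_p$, so their coefficients lie in $\Z_p$. This holds for every $p$, and the lemma follows.
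\end{proof}

\end{document}
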